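\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Db}{{\rm D}^b}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sX}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Br}{Br}

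\title[Twists along chains of spherical sequences]{Groups generated by twists along chains of spherical sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Volkov described the groups generated by two twists along spherical sequences, up to some undetermined integer parameters. We extend the Dynkin part of this theorem to configurations of types $A_n$ and $B_n$ of any rank, and we determine the parameters. The twists generate the corresponding braid group unless the ratio of sphericity to length takes one of three explicit values. For the first value the kernel is central, and we find exactly which central subgroups occur. The second value gives central extensions of mapping class groups of spheres; Volkov's two exceptional cases are the first members of these series. The third value appears only from rank three on. Each value is realized by a non faithful action, except possibly the third one in type $A_n$ with $n$ even. In rank two we obtain the exact list of groups.
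\end{abstract}

\maketitle

\section{Introduction}

Seidel and Thomas \cite{ST} proved that the twists along an $A_n$-configuration of $m$-spherical objects generate the braid group if $m\ge 2$, and they found a non faithful $A_3$-configuration with $m=1$. Faithfulness was extended to all simply laced Dynkin diagrams by Brav and Thomas \cite{BT} for $m=2$, and by Nordskova and Volkov \cite{NV} for all $m\neq 1$. Spherical sequences, also known as exceptional cycles \cite{BPP}, are the fractionally Calabi--Yau analogues of spherical objects. A sequence has a length $k$ and a sphericity $m$, and the ratio $m/k$ plays the role of the dimension. Sequences of different lengths give rise to diagrams that are not simply laced.

The closest earlier work is Volkov's classification \cite[Theorem 2.7]{Vo} of the groups generated by two twists; for spherical objects see also \cite{Ke,BK}. Two inequivalent non-orthogonal sequences give either the free group or a quotient of the braid group of type $A_2$, $B_2$ or $G_2$. The kernel is central apart from two exceptional cases, and the theorem leaves open which kernels really occur. For more than two sequences, the best general result known to us is Efimov's theorem, recalled in \cite[Section 2]{Vo}: an $A_n$-configuration gives a faithful action if $m\ge 2k$. Configurations of type $A_n$ with $m=0$ coming from selfinjective Nakayama algebras are treated in \cite{VZ}.

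Our main result, Theorem \ref{main}, covers the types $A_n$, $B_n$ and $G_2$ with no restriction on $n$, $m$ or $k$. In type $A_n$ the action is faithful unless $2-\frac mk$ equals $\frac2{n+1}$, $\frac4{n+1}$ or $\frac3n$. In type $B_n$ the corresponding values are $\frac1n$, $\frac3n$ and $\frac2{n-1}$. We also determine all central kernels. In rank two the theorem makes Volkov's list exact: every central quotient in that list occurs, while among the groups $(\ZZ\times\ZZ)/(2t,-2t)$ only $\ZZ\times\ZZ/2\ZZ$ occurs.

The reduction to a free subgroup and the use of ping-pong follow \cite{Vo}. Our ping-pong sets are defined by morphisms that split in Verdier quotients. They are related in spirit to the long morphisms of \cite{NV}, but they do not involve degrees, and this is why the argument works for all values of $m/k$. The family of sequences on which the argument is based is modelled on the projective modules over a selfinjective Nakayama algebra.

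Three questions remain open. We do not treat the types $D$, $E$ and $F_4$. We do not describe the groups that arise at the third exceptional value. Finally, we do not know whether the value $\frac3n$ is needed in type $A_n$ for even $n\ge4$.

\section{Configurations of spherical sequences and braid groups}

As in \cite{Vo}, $\kk$ is an algebraically closed field and $\sT$ is a $\kk$-linear triangulated category with a dg enhancement. The group $\Aut(\sT)$ consists of autoequivalences modulo natural isomorphism. We put $\Hom^*(U,V)=\bigoplus_l\Hom(U,V[l])$ and $\hom(U,V)=\dim_\kk\Hom^*(U,V)$. In statements about compositions and factorizations, a morphism means an element of $\Hom^*$. Triangles and the sign $\cong$ refer to degree zero. We write $\add U$ for the class of finite direct sums of shifts of summands of $U$, and $\langle\,\cdots\rangle$ for the thick subcategory generated by a set of objects.

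An object $U$ is \emph{twisting} if $\hom(U,V)$ and $\hom(V,U)$ are finite for all $V$. We denote by $\sS U$ an object representing the functor $D\Hom(U,-)$, when it exists. Here $D=\Hom_\kk(-,\kk)$. The operation $\sS$ is fully faithful and commutes with autoequivalences.

\begin{Def}
An \emph{$m$-spherical sequence of length $k\ge1$} is a family of twisting objects $X_i$ ($i\in\ZZ/k\ZZ$), called its \emph{terms}, with the following properties.
\begin{itemize}
\item The terms are pairwise non-isomorphic up to shift.
\item One has $\sS X_i\cong X_{i+1}[m_i]$ with $\sum m_i=m$.
\item For $X=\bigoplus X_i$, the space $\Hom^*(X,X)$ has a basis formed by the identities of the terms and morphisms $f_i:X_i\to\sS X_i$ with $f_{i+1}f_i=0$.
\end{itemize}
\end{Def}

We identify the sequence with $X$ and denote the span of the $f_i$ by $J_X$. We write $X\sim Y$ if two sequences have the same terms up to shift. For this it is enough that they share one term up to shift. The \emph{twist} $T_X$ is the autoequivalence defined by the functorial triangle
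\begin{equation}\label{twist}
\bigoplus_i\Hom^*(X_i,U)\otimes X_i\xrightarrow{\ \epsilon\ }U\xrightarrow{\ \rho\ }T_XU\xrightarrow{\ \theta\ }\bigoplus_i\Hom^*(X_i,U)\otimes X_i[1].
\end{equation}
The object $T_X^{-1}U$ is the cocone of $U\to\bigoplus_iD\Hom^*(U,X_i)\otimes X_i$. Every morphism $X\to U$ factors through $\epsilon$, and every morphism $T_XU\to X$ factors through $\theta$. We use the following properties of spherical sequences $X$ and $Y$, taken from \cite[Sections 2 and 3]{Vo}.
\begin{enumerate}
\item[(P1)] One has $T_XX_i\cong\sS^{-1}X_i[1]$, and $\Phi T_X\Phi^{-1}\cong T_{\Phi X}$ for any autoequivalence $\Phi$.
\item[(P2)] One has $\hom(X,Y)=\hom(Y,X)$, and $a_{X,Y}=\hom(X_i,Y)$ does not depend on $i$. If $a_{X,Y}\ne0$, then $X$ and $Y$ have the same ratio of sphericity to length.
\item[(P3)] If $X\not\sim Y$, then all compositions $X\to Y\to X$ lie in $J_X$, and $J_X$ annihilates $\Hom^*(X,Y)$ and $\Hom^*(Y,X)$.
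\end{enumerate}

\begin{lemma}\label{ghost}
Let $\sQ=\langle X^1,\dots,X^s\rangle$, where the $X^j$ are spherical sequences. Call a morphism a \emph{ghost} if it annihilates all morphisms from $X^1,\dots,X^s$.
\begin{enumerate}
\item For each $U\in\sQ$ there is $N$ such that any composition of $N$ ghosts annihilates all morphisms from $U$.
\item If one term of a spherical sequence $Y$ lies in $\sQ$, then $Y\in\sQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the usual ghost lemma: the objects admitting such an $N$ form a thick subcategory. For (2), put $T=T_{X^1}\cdots T_{X^s}$. The composite transformation $\rho:\Id\to T$ consists of ghosts with cones in $\sQ$. If $Y_i\in\sQ$ and $N$ is large, then $\rho^N:T^{-N}\sS Y_i\to\sS Y_i$ annihilates all morphisms from $Y_i$. It is therefore zero by Serre duality. So $\sS Y_i$ is a summand of its cone and lies in $\sQ$.
\end{proof}

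Two sequences $X\not\sim Y$ are \emph{orthogonal}, written $X\perp Y$, if $a_{X,Y}=0$. They are \emph{simply}, \emph{doubly} or \emph{triply linked} if $a_{X,Y}a_{Y,X}$ equals $1$, $2$ or $3$. In these three cases the ratio of their lengths is $1$, $2$ or $3$ respectively. Twists along orthogonal sequences commute. By \cite[Lemma 4.1]{Vo}, twists along linked sequences satisfy the braid relation of length $3$, $4$ or $6$. The computations accompanying that lemma give
\begin{equation}\label{rel}
\begin{aligned}
T_XY&\sim T_Y^{-1}X&&\text{if $X$ and $Y$ are simply linked},\\
T_XT_YX&\sim T_Y^{-1}X&&\text{if $X$ and $Y$ are doubly linked}.
\end{aligned}
\end{equation}

\begin{Def}
Let $E^1,\dots,E^n$, $n\ge2$, be spherical sequences such that $E^i\perp E^j$ for $|i-j|>1$ and $E^j,E^{j+1}$ are simply linked for $j\le n-2$. They form a \emph{configuration of type $A_n$} if $E^{n-1}$ and $E^n$ are simply linked, and \emph{of type $B_n$} if they are doubly linked. In the second case either of them may be the shorter one. A triply linked pair is a \emph{configuration of type $G_2$}.
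\end{Def}

Let $\Gamma$ be the type of a configuration, and let $\sB_\Gamma$ be the generalized braid group with standard generators $\sigma_1,\dots,\sigma_n$. We put $T_j=T_{E^j}$ and define $\gamma:\sB_\Gamma\to\Aut(\sT)$ by $\gamma(\sigma_j)=T_j$. Braids act on objects through $\gamma$. For $\Gamma=A_n,B_n,G_2$ the Coxeter number is $h=n+1,\ 2n,\ 6$. The center of $\sB_\Gamma$ is generated by $\Delta=(\sigma_1\cdots\sigma_n)^e$, where $e=n+1,\ n,\ 3$ respectively.

We identify $\sB_{A_n}$ with the braid group $\Br_{n+1}$. We identify $\sB_{B_n}$ with the subgroup of braids whose permutation fixes the last strand, by sending $\sigma_n$ to the square of the last generator; see \cite{KP}. In both cases $\Delta$ is the full twist. Let $\sM_{A_n}$ be the mapping class group of the sphere with $n+1$ marked points, and let $\sM_{B_n}$ be its subgroup fixing the last point. For standard facts on these groups we refer to \cite{FM}.

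From now on $k$ and $m$ denote the length and the sphericity of a shortest sequence of the configuration, and $d=m/k$. We consider the following three conditions. A dash means that the condition never holds.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\Gamma&\text{(C)}&\text{(S)}&\text{(O), only for }n\ge3\\\hline
A_n&d=2-\frac2{n+1}&d=2-\frac4{n+1},\ k\mid n+1&d=2-\frac3n,\ k\mid n\\
B_n&d=2-\frac1n&d=2-\frac3n,\ k\mid n&d=2-\frac2{n-1},\ k\mid n-1\\
G_2&d=\frac53&-&-
\end{array}
\]
Condition (C) says that $d=2-\frac2h$, so it implies $h\mid2k$. It excludes (S) and (O). The values of $d$ in (S) and (O) coincide only for $n=3$.

When (C) holds, we define a number $t_0$ as follows. In type $A_n$ it is $k/\gcd(k,n+1)$, and in type $G_2$ it is $k$. In type $B_n$ it is $k/n$ if $k/n$ is odd and, in addition, $n$ is even or $E^n$ is shorter than $E^{n-1}$. In the other cases of type $B_n$ it is $2k/n$.

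\begin{theorem}\label{main}
Let $E^1,\dots,E^n$ be a configuration of type $\Gamma\in\{A_n,B_n,G_2\}$, and let $G$ be the group generated by $T_1,\dots,T_n$.
\begin{enumerate}
\item\label{m1} If none of {\rm(C)}, {\rm(S)}, {\rm(O)} holds, then $\gamma:\sB_\Gamma\to G$ is an isomorphism.
\item\label{m2} If {\rm(C)} holds, then $\Ker\gamma$ is generated by $\Delta^{tt_0}$ for some integer $t\ge0$. For every type and every choice of lengths compatible with {\rm(C)}, each $t\ge0$ occurs.
\item\label{m3} If {\rm(S)} holds and {\rm(O)} does not, then either $\gamma$ is injective or $G$ is a central extension of $\sM_\Gamma$. In the second case $G\cong\ZZ\times\ZZ/2\ZZ$ for $\Gamma=B_2$, and for $\Gamma=A_2$ the group $G$ is isomorphic to
$$S_3^{\ZZ}=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\ \sigma_1^2=\sigma_2^2\rangle.$$
\item\label{m4} For each entry of the columns {\rm(S)} and {\rm(O)} and each $n$, except possibly {\rm(O)} in type $A_n$ with $n$ even, there is a configuration satisfying this condition for which $\Ker\gamma$ is not central. There is also one for which $\gamma$ is injective.
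\end{enumerate}
\end{theorem}

For $n=2$ we take the following from \cite[Corollaries 4.3, 4.5, 4.7 and Lemmas 4.4, 4.6]{Vo}. If $\Ker\gamma$ is not central, then one of two cases holds.
\begin{itemize}
\item The type is $A_2$, $(m,k)=(2,3)$, and $G\cong S_3^\ZZ$.
\item The type is $B_2$, $(m,k)=(1,2)$, and $G\cong(\ZZ\times\ZZ)/(2t,-2t)$ for some $t$. Moreover $T_EE'\sim E'$, where $E$ is the shorter and $E'$ the longer sequence.
\end{itemize}
These numerical conditions are exactly (S) for $n=2$.

\section{Stars and actions of free groups}

In this section $\Gamma$ is $A_n$ or $B_n$ with $n\ge2$, and
$$\sP=\langle E^2,\dots,E^n\rangle.$$
Our aim is to prove that $\Ker\gamma$ is central if $E^1\notin\sP$.

Put $Z_j=T_1^{-1}\cdots T_{j-1}^{-1}E^j$ for $1\le j\le n$. We call this family of spherical sequences the \emph{star} of the configuration. It is ordered cyclically, with indices in $\ZZ/n\ZZ$. In type $B_n$ the member $Z_n$ is called \emph{special}. All other members, and all members in type $A_n$, are called \emph{ordinary}. For two distinct members $X$ and $Y$ put
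$$
W(X,Y)=\begin{cases}T_XY&\text{if $X$ is ordinary},\\ T_Y^{-1}X&\text{if $Y$ is ordinary}.\end{cases}
$$
If both are ordinary, the two definitions agree up to $\sim$, by \eqref{rel} and the first part of the next lemma.

\begin{lemma}\label{star}
\begin{enumerate}
\item Two ordinary members are simply linked. The special member is doubly linked with each ordinary one.
\item If $1\le j<l\le n$, then $W(Z_j,Z_l)\in\sP$.
\item If $X,Y,Z$ are distinct members in cyclic order, then $W(X,Y)\perp Z$ and $W(X,Z)\in\langle W(X,Y),W(Y,Z)\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. For $l\ge2$ we have $Z_l=T_1^{-1}Z'_l$, where $Z'_2,\dots,Z'_n$ is the star of $E^2,\dots,E^n$. So in (1) and (3) only pairs and triples containing $Z_1=E^1$ need attention.

(1) We have $\hom(Z_1,Z_l)=\hom(E^1,T_2^{-1}\cdots T_{l-1}^{-1}E^l)$. Let $l\ge3$. The sequence $U=T_3^{-1}\cdots T_{l-1}^{-1}E^l$ is orthogonal to $E^1$, and $E^1,E^2$ are simply linked. Hence the triangle defining $T_2^{-1}U$ gives $\hom(E^1,T_2^{-1}U)=\hom(E^2,U)$. Repeating this step, we get $\hom(Z_1,Z_l)=\hom(E^{l-1},E^l)$. Since $Z_1$ and $Z_l$ have the same lengths as $E^{l-1}$ and $E^l$, they are linked in the same way.

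(2) We have $W(Z_1,Z_l)=Z'_l\in\sP$. Let $2\le j<l$. By induction $W(Z'_j,Z'_l)$ lies in $\langle E^3,\dots,E^n\rangle$, so it is orthogonal to $E^1$. Therefore $W(Z_j,Z_l)=T_1^{-1}W(Z_j',Z_l')$ lies in $\sP$ and is orthogonal to $Z_1$.

(3) Each cyclically ordered triple has a rotation $(X,Y,Z)$ in which $X$ and $Y$ are ordinary. We prove both assertions for all three rotations of such a triple. By \eqref{rel}, the condition $W(X,Y)\perp Z$ is equivalent to $Y\perp T_X^{-1}Z=W(Z,X)$, and also to $X\perp T_YZ=W(Y,Z)$. One of these three conditions was verified in the proof of (2), so all of them hold.

Let $R=T_XT_YT_X^{-1}$ be the twist along $W(X,Y)$. Then $RX\sim Y$ and $RZ\sim Z$. Hence
$$R\,W(X,Z)\sim W(Y,Z),\qquad R\,W(Z,X)\sim W(Z,Y).$$
By \eqref{twist}, this gives the second assertion for $(X,Y,Z)$ and for $(Z,X,Y)$.

The twist along $W(Y,X)=T_X^{-1}Y$ is $T_X^{-1}T_YT_X$. It sends $W(Z,X)=T_X^{-1}Z$ to $T_X^{-1}W(Y,Z)\sim W(Y,Z)$. Since $Y$ and $Z$ are not orthogonal, every term of $W(Y,X)$ occurs in the corresponding triangle \eqref{twist}. This gives the second assertion for $(Y,Z,X)$.
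\end{proof}

Put $t_j=T_{Z_j}^2$ if $Z_j$ is ordinary and $t_j=T_{Z_j}$ if it is special. For $j\in\ZZ/n\ZZ$ put
$$\sP_j=\langle W(Z_l,Z_{l+1})\mid l\ne j\rangle.$$
By the \emph{$j$-th order} we mean the linear order $Z_{j+1},Z_{j+2},\dots,Z_{j+n}=Z_j$. Lemma \ref{star} shows that $\sP_0\subset\sP$, and that $W(X,Y)\in\sP_j$ whenever $X$ precedes $Y$ in the $j$-th order.

\begin{lemma}\label{walls}
One has $t_j\sP_j=\sP_{j-1}$. If $E^1\notin\sP$, then no term of a member of the star lies in any $\sP_j$.
\end{lemma}

\begin{proof}
For each member $Y\ne Z_j$ we have $t_jW(Y,Z_j)\sim W(Z_j,Y)$. This is immediate if $Z_j$ is ordinary, and it is the second relation of \eqref{rel} if $Z_j$ is special. Thus
$$t_jW(Z_{j-1},Z_j)\in\sP_{j-1},\qquad t_j^{-1}W(Z_j,Z_{j+1})\in\sP_j.$$
The remaining generators of $\sP_j$ and $\sP_{j-1}$ coincide and are orthogonal to $Z_j$. This proves the first assertion.

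If one member lies in $\sP_j$, then all members do, by the triangles defining the sequences $W(X,Y)\in\sP_j$. Since $t_jZ_j\sim Z_j$, this happens for $\sP_j$ if and only if it happens for $\sP_{j-1}$. It does not happen for $\sP_0$, because $Z_1\notin\sP$. It remains to apply Lemma \ref{ghost}(2).
\end{proof}

Let $X$ be a spherical sequence and $\sQ$ a thick subcategory. Define $\sX^+(X,\sQ)$ as the set of spherical sequences $U$ with the following property: each object of $\add X$ has a morphism in $\sT$ to an object of $\add U$ that becomes a split monomorphism in $\sT/\sQ$. Dually, $U\in\sX^-(X,\sQ)$ if each object of $\add X$ receives a morphism from an object of $\add U$ that becomes a split epimorphism in $\sT/\sQ$. It is enough to check these conditions on the terms of $X$. Clearly $X\in\sX^\pm(X,\sQ)$, and
\begin{equation}\label{trans}
Y\in\sX^\pm(X,\sQ)\quad\Longrightarrow\quad\sX^\pm(Y,\sQ)\subset\sX^\pm(X,\sQ).
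\end{equation}

\begin{lemma}\label{split}
Suppose that $E^1\notin\sP$. Let $X$ precede $Y$ in the $j$-th order, and let $U$ be a spherical sequence.
\begin{enumerate}
\item If every morphism $X\to Y$ factors through $\add U$, then $U$ belongs to $\sX^+(X,\sP_j)$ and to $\sX^-(Y,\sP_j)$. In particular this holds for $U=X$ and $U=Y$.
\item If $U$ belongs to $\sX^+(Y,\sP_j)$ or to $\sX^-(X,\sP_j)$, then every morphism $Y\to X$ factors through $\add U$.
\item One has $X\notin\sX^+(Y,\sP_j)$ and $Y\notin\sX^-(X,\sP_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $X$ is ordinary. The morphism $\bigoplus_i\Hom^*(X_i,Y)\otimes X_i\to Y$ has cone $W(X,Y)$, so it is invertible in $\sT/\sP_j$. Every term of $X$ occurs in its source. If it factors through an object of $\add U$, then in the quotient the first factor is a split monomorphism and the second is a split epimorphism. This proves (1).

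Moreover, each nonzero homogeneous morphism $X_i\to Y$ becomes a split monomorphism in the quotient, and $X_i$ is nonzero there by Lemma \ref{walls}. Hence the map
\begin{equation}\label{inj}
\Hom^*_\sT(X,Y)\longrightarrow\Hom^*_{\sT/\sP_j}(X,Y)
\end{equation}
is injective. If $X$ is special, then $Y$ is ordinary, and the dual argument proves both (1) and the injectivity of \eqref{inj}.

(2) Let $u:Y\to U'$ with $U'\in\add U$ become a split monomorphism. Since \eqref{inj} is injective, so is the map $\Hom^*(X,Y)\to\Hom^*(X,U')$ induced by $u$. By Serre duality, the map $\Hom^*(U',\sS X)\to\Hom^*(Y,\sS X)$ is surjective. As $\sS X\sim X$, every morphism $Y\to X$ factors through $u$. Similarly, if $U'\to X$ becomes a split epimorphism, then $\Hom^*(X,Y)\to\Hom^*(U',Y)$ is injective. Hence $\Hom^*(\sS^{-1}Y,U')\to\Hom^*(\sS^{-1}Y,X)$ is surjective.

(3) Suppose that $X\in\sX^+(Y,\sP_j)$. By (1) we also have $Y\in\sX^+(X,\sP_j)$. So each object of $\add X$ has a morphism to an object of $\add X$ that factors through $\add Y$ and becomes a split monomorphism. By (P3) the entries of such a morphism lie in $J_X$, so a composition of two of them is zero. Hence $X$ is zero in $\sT/\sP_j$, contrary to Lemma \ref{walls}. The second assertion is dual.
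\end{proof}

\begin{proposition}\label{free}
If $E^1\notin\sP$, then $t_1,\dots,t_n$ generate a free group of rank $n$.
\end{proposition}

\begin{proof}
Put $\sX_j^+=\sX^+(Z_j,\sP_j)$ and $\sX_j^-=\sX^-(Z_j,\sP_{j-1})$. Both sets contain $Z_j$. By Lemma \ref{split}(3), neither contains any other member of the star. By Lemma \ref{walls},
$$t_j\sX_j^+=\sX^+(Z_j,\sP_{j-1}),\qquad t_j^{-1}\sX_j^-=\sX^-(Z_j,\sP_j).$$

We claim that $t_j\sX_j^+$ contains each of the $2n$ sets $\sX_l^\pm$ except possibly $\sX_j^-$. The member $Z_j$ is first in the $(j-1)$-th order. So Lemma \ref{split}(1) and \eqref{trans} show that $t_j\sX_j^+$ contains $\sX^+(Z_l,\sP_{j-1})$ for all $l$. In particular it contains $\sX_{j-1}^+$. Now let $l\ne j-1$ and $U\in\sX_l^+\cup\sX_{l+1}^-$. By Lemma \ref{split}(2), applied to the $l$-th order, every morphism $Z_l\to Z_{l+1}$ factors through $\add U$. In the $(j-1)$-th order $Z_l$ precedes $Z_{l+1}$, so $U\in\sX^+(Z_l,\sP_{j-1})$ by Lemma \ref{split}(1). This proves the claim. Dually, $t_j^{-1}\sX_j^-$ contains each of the sets $\sX_l^\pm$ except possibly $\sX_j^+$.

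Let $w$ be a nonempty reduced word in $t_1,\dots,t_n$ with leftmost letter $t_j^{\mp1}$. Each $Z_l$ lies in both $\sX_l^+$ and $\sX_l^-$. So induction on the length of $w$ gives $wZ_l\in\sX_j^\pm$ for all $l$. For $l\neq j$ this implies $wZ_l\not\sim Z_l$.
\end{proof}

The functors $t_j$ are the images under $\gamma$ of the standard free generators of the kernel $F$ of the homomorphism that forgets the first strand of a pure braid. These generators are the Dehn twists around $n$ arcs, disjoint in their interiors, that join the first marked point to the other ones. A braid commuting with all of them preserves each arc. By the Alexander method, the centralizer of $F$ in $\Br_{n+1}$ is therefore generated by $\Delta$.

\begin{corollary}\label{central}
If $E^1\notin\sP$, then $\Ker\gamma$ is central.
\end{corollary}

\begin{proof}
Let $K=\Ker\gamma$ and let $P\subset\sB_\Gamma$ be the pure braid group. The normal subgroups $K\cap P$ and $F$ of $P$ intersect trivially by Proposition \ref{free}. So they commute, and $K\cap P$ consists of powers of $\Delta$. The group $[K,F]$ is contained in $K\cap P$ and consists of braids of exponent sum zero. Hence it is trivial, and $K$ centralizes $F$.
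\end{proof}

\section{Kernels of braid group actions}

We first compute the action of the center, for any $\Gamma\in\{A_n,B_n,G_2\}$. Let $Q$ be the graph whose vertices are the terms of $E^1,\dots,E^n$. We join a term $U$ of a sequence with odd index to a term $V$ of a sequence with even index if $\Hom^*(U,V)\ne0$. Each such space is one-dimensional.

The graph $Q$ has $k$ isomorphic components. They are of type $A_n$ for $\Gamma=A_n$ and of type $D_4$ for $\Gamma=G_2$. For $\Gamma=B_n$ they are of type $A_{2n-1}$ if $E^n$ is shorter than $E^{n-1}$, and of type $D_{n+1}$ otherwise; here $D_3=A_3$. In all cases their Coxeter number is $h$. The operation $\sS$ permutes the components cyclically. Its power $\sS^k$ induces on each component an automorphism $\phi$, of order $1$, $2$ or $3$ for $\Gamma=A_n$, $B_n$ or $G_2$.

Let $\iota$ be the opposition involution $-w_0$ on each component. It is the nontrivial automorphism for components of type $A$ and of type $D$ with odd rank. It is trivial for type $D$ with even rank. Put
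$$R_0=\prod_{j\text{ odd}}T_j,\qquad R_1=\prod_{j\text{ even}}T_j,\qquad\Phi=R_0R_1.$$
All Coxeter elements of $\sB_\Gamma$ are conjugate, so $\gamma(\Delta)=\Phi^e$.

\begin{lemma}\label{center}
For every term $U$ of the configuration, $\Phi^hU\cong\sS^{-h}U[2h-2]$. Up to shifts, $\Delta$ permutes the terms as $\sS^{-e}\iota^{2e/h}$ does.
\end{lemma}

\begin{proof}
Since $Q$ is a forest, we may shift the terms so that the morphisms corresponding to its edges have degree zero. Choose closed representatives of them in the enhancement. They define an exact functor $\Theta:\Db(H)\to\sT$, where $H$ is the path algebra of $Q$ with bipartite orientation, and $\Theta$ sends the indecomposable projectives to the terms. Let $\sL_0$ and $\sL_1$ be the sets of projectives corresponding to the sequences with odd and even index. Put $\sL_{s-2}=\tau\sL_s$, where $\tau$ is the Auslander--Reiten translation.

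We use the following description of $\Db(H)$; see \cite{Ha}. The spaces $\Hom^*(\sL_s,\sL_{s+1})$ have the irreducible morphisms as bases. The Auslander--Reiten triangle ending at $V\in\sL_{s+1}$ is
\begin{equation}\label{AR}
\tau V\to\bigoplus_{U\in\sL_s}\Hom(U,V)\otimes U\to V\to\tau V[1].
\end{equation}
On objects $\tau^h=[-2]$. For even $h$, the functor $\tau^{h/2}[1]$ permutes the indecomposable projectives as $\iota$ does.

We prove three statements by descending induction on $s\le0$.
\begin{itemize}
\item Each of $\Theta\sL_s$ and $\Theta\sL_{s+1}$ is the set of terms of a family of pairwise orthogonal spherical sequences, and the two families are disjoint.
\item The functor $\Theta$ is bijective on $\Hom^*(\sL_s,\sL_{s+1})$.
\item The products $R_s$ and $R_{s+1}$ of the twists along these families satisfy $R_sR_{s+1}=\Phi$.
\end{itemize}
They hold for $s=0$. If they hold for $s$, then \eqref{AR} gives $\Theta\tau V[1]\cong R_s\Theta V$ for $V\in\sL_{s+1}$. This yields the first statement for $s-1$. It also yields $R_{s-1}=R_sR_{s+1}R_s^{-1}$, and hence the third statement. Every morphism from $\Theta\tau V$ to $\Theta\sL_s$ factors through the image of the first arrow of \eqref{AR}. By (P3) it is a linear combination of the components of that image. The number of these components is $\hom(\Theta\sL_s,\Theta V)=\hom(\Theta\tau V,\Theta\sL_s)$, so they form a basis. This is the second statement.

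For $V\in\sL_{s+1}$ we now obtain from (P1) that
$$\Phi\Theta V=R_sR_{s+1}\Theta V\cong\sS^{-1}R_s\Theta V[1]\cong\sS^{-1}\Theta\tau V[2].$$
Thus $\Phi^j\Theta V\cong\sS^{-j}\Theta\tau^jV[2j]$ for all $j\ge0$. It remains to take $j=h$ and $j=e$.
\end{proof}

\begin{corollary}\label{order}
If $\Delta^s\in\Ker\gamma$ for some $s>0$, then {\rm(C)} holds and $t_0\mid s$.
\end{corollary}

\begin{proof}
For each term $U$ we get $\sS^{hs}U\cong U[(2h-2)s]$. A twisting object that is not zero is not isomorphic to a nonzero shift of itself. So $d=2-\frac2h$. The number $t_0$ is the order of the permutation $\sS^{-e}\iota^{2e/h}$ of the terms. This is clear for $A_n$ and $G_2$. For $B_n$, condition (C) gives $n\mid k$. The order is then $k/n$ times the order of $\phi\iota^{k/n}$, which agrees with the definition of $t_0$.
\end{proof}

Next we find out when $E^1\in\sP$. Let $n\ge3$. The sequences $E^2,\dots,E^n$ form a configuration of type $A_{n-1}$ or $B_{n-1}$ with the same $m$ and $k$. Put $r=n$ in type $A_n$ and $r=n-1$ in type $B_n$, and set
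$$\delta=\sigma_2\cdots\sigma_n,\qquad\Psi=\delta^r.$$
Then $\Psi$ generates the center of the braid group of this subconfiguration. It is the full twist on the last $n$ strands. By Lemma \ref{center}, $\Psi E^j\sim E^j$ for $j\ge2$.

\begin{lemma}\label{three}
Let $n\ge3$, and let $V$ be a term of $E^2$. If $E^1\in\sP$, then one of the following holds:
\begin{enumerate}
\item[(o)] $\Psi E^1\perp E^1$ and $\Psi V\cong V[1]$;
\item[(s)] $\Psi E^1\sim E^1$ and $\Psi V\cong\sS V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y^s=\delta^sE^1$. Then $Y^1\cong T_2Y^0$. Applying powers of $\delta$ to \eqref{twist}, we get triangles
\begin{equation}\label{chain}
V^s\xrightarrow{\ \epsilon_s\ }Y^s\xrightarrow{\ \rho_s\ }Y^{s+1}\xrightarrow{\ \theta_s\ }V^s[1],\qquad V^s\sim\delta^sE^2.
\end{equation}
Each of them is a direct sum of triangles formed by single terms, with all three arrows nonzero. After shifting $V$, we may assume that one of these summands for $s=0$ is $V\to Y\to\delta Y\to V[1]$, where $Y$ is a term of $E^1$.

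We have $V^{s+r}\sim V^s$. By \eqref{rel}, $V^s\sim E^{s+2}$ for $0\le s\le r-2$. Hence $Y^0\perp V^s$ unless $s\equiv0,-1\pmod r$. In these two cases $Y^0$ and $V^s$ are simply linked; for $s=-1$ this follows from $\hom(Y^0,V^{-1})=\hom(T_2E^1,E^2)=\hom(E^1,E^2)$.

Since $Y^1\sim T_1^{-1}E^2$, the space $\Hom^*(Y,Y^1)$ is one-dimensional. By \eqref{chain} the same holds for $\Hom^*(Y,Y^{r-1})$. This last space is spanned by the component $g:Y\to\delta^{r-1}Y$ of $\rho_{r-2}\cdots\rho_0$. Thus $\epsilon_{r-1}$ induces a map of one-dimensional spaces
\begin{equation}\label{onedim}
\Hom^*(Y,V^{r-1})\longrightarrow\Hom^*(Y,Y^{r-1}).
\end{equation}
This map is bijective if $\hom(Y,Y^r)=0$ and zero otherwise. By (P2), the alternative is the same for all terms $Y$ of $E^1$.

Suppose that \eqref{onedim} is bijective. Then $Y^r\perp Y^0$, and $g$ lifts to a nonzero morphism $Y\to\delta^{r-1}V$ of degree zero. The morphism $\theta_{-1}$ gives a nonzero morphism $Y\to\delta^{-1}V[1]$ of degree zero as well. Since $\hom(Y,V^{-1})=1$, we get $\delta^{r-1}V\cong\delta^{-1}V[1]$. This is case (o).

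From now on suppose that \eqref{onedim} is zero. Then $\rho_{r-1}g:Y\to\Psi Y$ is nonzero. It is not invertible, because it annihilates $V\to Y$. If $Y^r\sim Y^0$, then this morphism lies in $J_{E^1}$, and so $\Psi Y\cong\sS Y$. Both $\Psi V$ and $\sS V$ are then shifted terms of $E^2$ with a nonzero morphism of degree zero to $\sS Y$. Hence they are isomorphic. This is case (s).

It remains to show that $E^1\notin\sP$ if $Y^r\not\sim Y^0$. Apply powers of $\delta$ to the vanishing of \eqref{onedim}. Since $V^{s+r}\sim V^s$, we find that
\begin{equation}\label{null}
\text{all compositions }Y^{s+1}\to V^s\to Y^{s+r}\text{ are zero}.
\end{equation}
In view of \eqref{chain}, this has two consequences:
\begin{itemize}
\item every morphism $Y^{s+1}\to V^s$ factors through $Y^{s+r+1}$;
\item every morphism $V^s\to Y^{s+r}$ factors through $Y^s$.
\end{itemize}

We claim that all compositions $Y^0\to V^s\to Y^s$ with $s\ge1$ are zero. Only the cases $s=lr-1$ and $s=lr$ with $l\ge1$ need proof. Let $s=lr-1$. By the first consequence, any morphism $Y^0\to V^s$ factors through $Y^{(l-1)r}$, and \eqref{null} applies. Let $s=lr$. By the second consequence, any morphism $V^s\to Y^s$ factors as $V^s\to Y^0\to Y^r\to Y^s$. The composition $Y^0\to V^s\to Y^0$ lies in $J_{Y^0}$, so its composition with $Y^0\to Y^r$ is zero by (P3). This proves the claim.

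By the claim, $\Hom^*(Y^0,\rho_s)$ is injective for all $s\ge1$. Therefore $\rho_s\cdots\rho_0\ne0$ for all $s$. On the other hand, $\rho_0$ is a ghost with respect to $E^2,\dots,E^n$, and so is $\rho_{lr}=\Psi^l\rho_0$ for each $l$. Lemma \ref{ghost}(1) now shows that $Y^0\notin\sP$.
\end{proof}

\begin{corollary}\label{numeric}
Let $n\ge3$ and $E^1\in\sP$. Then $\Ker\gamma$ is not central. Condition {\rm(O)} holds in case {\rm(o)}, and condition {\rm(S)} holds in case {\rm(s)}.
\end{corollary}

\begin{proof}
In both cases the images of $\sigma_1$ and $\Psi\sigma_1\Psi^{-1}$ commute. These braids are half twists along two different arcs with the same endpoints, so they do not commute. Their commutator has exponent sum zero, and so it is not central.

Now apply Lemma \ref{center} to $E^2,\dots,E^n$. The Coxeter number $h'$ of this configuration is $r$ in type $A_n$ and $2r$ in type $B_n$. The term $\Psi V$ lies in the same component of the graph as $\sS^{-r}V$. Hence $k\mid r$ in case (o), and $k\mid r+1$ in case (s). Moreover $\Psi^{h'/r}V\cong\sS^{-h'}V[2h'-2]$. So the number $2h'-2-h'd$ equals $h'/r$ in case (o) and $dh'/r$ in case (s). Solving for $d$ gives the values in the table.
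\end{proof}

\begin{lemma}\label{sphere}
In case {\rm(s)} the group $G$ is a central extension of $\sM_\Gamma$.
\end{lemma}

\begin{proof}
The braids $\Delta$ and $\Psi$ fix every $E^j$ up to $\sim$. So their images generate a central subgroup $C$ of $G$. The quotient of $\sB_\Gamma$ by its center is a mapping class group of the sphere with one extra marked point $\infty$. By the Birman exact sequence, forgetting $\infty$ maps it onto $\sM_\Gamma$. The kernel is generated by the pushes of $\infty$ around the first $n$ marked points, and these are conjugates of $\Psi^{\pm1}$. We obtain a surjection $\sM_\Gamma\to G/C$. Let $K$ be its kernel.

The image $\bar F$ of $F$ in $\sM_\Gamma$ is the point pushing subgroup of the first marked point. It is freely generated by the images of the last $n-1$ standard generators of $F$. The sequence $E^1$ is orthogonal to $E^3,\dots,E^n$ but not to $E^2$. Hence $E^2\notin\langle E^3,\dots,E^n\rangle$. Proposition \ref{free}, applied to the configuration $T_1^{-1}E^2,\dots,T_1^{-1}E^n$, shows that $t_2,\dots,t_n$ generate a free group of rank $n-1\ge2$. This group meets $C$ trivially, so $K\cap\bar F=1$.

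The pure mapping class group acts faithfully on its normal subgroup $\bar F$ by conjugation. So $K$ meets the pure mapping class group trivially, and therefore centralizes it. Hence $K$ fixes all isotopy classes of simple closed curves. For $n\ge4$ this forces $K$ to fix the marked points, so $K=1$.

For $n=3$ the group $K$ lies in the Klein four-group of hyperelliptic involutions. These involutions move every marked point, so $K=1$ in type $B_3$. In type $A_3$ they are all conjugate to $\sigma_3^{-1}\sigma_1$. If this element lay in $K$, then $T_3^{-1}T_1\in C$, and so $T_1E^2\sim T_3E^2$. By \eqref{rel} this would give $E^1\sim E^3$, which is false.
\end{proof}

The last lemma of this section removes the parameter from Volkov's exceptional case of type $B_2$.

\begin{lemma}\label{B2}
Let $E$ and $E'$ be doubly linked sequences of lengths $2$ and $4$ and sphericities $1$ and $2$. If $T_EE'\sim E'$, then $T_E^2\cong T_{E'}^2$.
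\end{lemma}

\begin{proof}
The morphism $\rho:E'_i\to T_EE'_i$ is neither zero nor invertible, since its cone is a shifted term of $E$. Thus $T_EE'_i\cong\sS E'_i$, and $\rho$ is a multiple of $f_i$. So, up to shift, the cones of $f_0$ and $f_2$ are one term of $E$, and the cones of $f_1$ and $f_3$ are the other. It follows that $E$ and $E'$ lie in $\sC=\langle E'_0,E'_1,E'_2\rangle$.

After suitable shifts, $E'_0,E'_1,E'_2$ is a strong exceptional collection of twisting objects. Its endomorphism algebra $A$ is the path algebra of a linearly oriented quiver $A_3$ modulo the path of length two. Hence $\sC\simeq\Db(A)$,and $\sC$ is admissible. Its two orthogonals coincide by Serre duality, so $\sT=\sC\oplus\sC^\perp$. Both twists are the identity on $\sC^\perp$ and restrict to standard autoequivalences of $\Db(A)$. Moreover
$$T_E^2E'_i\cong\sS^2E'_i\cong\sS^{-2}E'_i[2]\cong T_{E'}^2E'_i.$$
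So on $\Db(A)$ the functor $T_E^2T_{E'}^{-2}$ is induced by an automorphism of $A$ that fixes the vertices. Such an automorphism rescales the two arrows and is inner.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except the existence assertions]
Suppose that $\Ker\gamma$ is central. By Corollary \ref{order}, it is trivial unless (C) holds, and in that case it is generated by some $\Delta^{tt_0}$.

Suppose that $\Ker\gamma$ is not central and $n\ge3$. Then $E^1\in\sP$ by Corollary \ref{central}. By Corollary \ref{numeric}, (S) or (O) holds, and so (C) fails. If (O) fails, we are in case (s), and Lemma \ref{sphere} applies.

Finally, suppose that $\Ker\gamma$ is not central and $n=2$. By the results of \cite{Vo} recalled after the theorem, (S) holds. In type $A_2$ we have $G\cong S_3^\ZZ$, which is a central extension of $\sM_{A_2}=S_3$. In type $B_2$ the group $G\cong(\ZZ\times\ZZ)/(2t,-2t)$ is a quotient of $(\ZZ\times\ZZ)/(2,-2)$ by Lemma \ref{B2}. This forces $t=\pm1$. So $G\cong\ZZ\times\ZZ/2\ZZ$, which is a central extension of $\sM_{B_2}=\ZZ/2\ZZ$.
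\end{proof}

\section{Tensor products of hereditary algebras and non faithful actions}

In this section we prove item \eqref{m4} of Theorem \ref{main}. We begin with its last assertion. Given a configuration of type $A_n$ or $B_n$, regard $\Hom^*(\bigoplus E^j,\bigoplus E^j)$ as a dg algebra with zero differential. By Serre duality it is a graded Frobenius algebra. In its perfect derived category, the indecomposable projectives form a configuration with the same type, lengths and sphericities. The simple dg module corresponding to a term of $E^1$ receives nonzero morphisms from $E^1$ and none from $E^2,\dots,E^n$. So $E^1\notin\sP$ for the new configuration. If (C) fails, its braid group action is faithful by Corollaries \ref{central} and \ref{order}.

For $n=2$, non faithful examples are given in \cite[Section 5]{Vo}. Let $n\ge3$. By Corollary \ref{numeric}, it is enough to construct configurations with $E^1\in\sP$. We use three facts that can be read off the Auslander--Reiten quivers \cite{Ha}.
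\begin{itemize}
\item For $p\ge3$, the category $\Db(A_{p-1})$ has a $(p-2)$-spherical sequence $S_0,\dots,S_{p-1}$. For the linear orientation it consists of the projective-injective module $S_0$ and the simple modules. Any $p-1$ of its terms generate the category. The cone of $f_0$ lies in $\langle S_2,\dots,S_{p-1}\rangle$.
\item Let $p=2q$, and let $M$ be the uniserial module with composition factors $S_q,\dots,S_{2q-1}$. Then $\sS^qM$ is a shift of $M$. The number $\hom(S_i,M)$ is $1$ for $i\equiv-1\pmod q$ and $0$ otherwise. The cone of $f_0$ lies in $\langle S_2,\dots,S_{q-1},M\rangle$. The category is generated by $M$ together with the $S_i$ such that $q\nmid i$.
\item For $q\ge2$, the category $\Db(D_{q+1})$ has a $(q-1)$-spherical sequence $S'_0,\dots,S'_{q-1}$ that generates it as a thick subcategory. For the orientation $1\to\cdots\to q-1\to\pm$, it consists of the projective module $S'_0$ at the vertex $1$ and the simple modules at $1,\dots,q-1$. Let $I$ be the injective module at the vertex $+$. Then $\hom(S'_i,I)$ is $1$ for $i=0$ and $0$ otherwise. The object $\sS^{2q}I$ is a shift of $I$, and so is $\sS^qI$ for odd $q$.
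\end{itemize}

In the derived category of a tensor product of two such algebras, the Serre functor acts factorwise and morphisms are given by the K\"unneth formula. Write $[U\otimes V]$ for the $\sS$-orbit of $U\otimes V$ modulo shifts. Let $S$ be a spherical sequence of length $p\ge2$ in one factor. Let $V$ be an indecomposable object of the other factor such that $\sS^pV$ is a shift of $V$. The space $\Hom^*(S_0,S_i)$ is one-dimensional for $i=0,1$ and zero otherwise. Hence $[S_0\otimes V]$ is a spherical sequence of length $p$, and for every $V'$
\begin{equation}\label{Kun}
\hom(S_0\otimes V',[S_0\otimes V])=\hom(V',V)+\hom(V,V').
\end{equation}
The ratio of sphericity to length is the sum of the ratios for the two factors.

In the following table $\sT$ is the bounded derived category of the indicated algebra. The sequence $S$ lies in the first factor. The sequence $S'$ lies in the second factor, and its length is $q$.
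\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
&\text{algebra}&q&\Gamma&d\\\hline
\text{(a)}&A_n\otimes A_n&n+1&A_n&2-\frac4{n+1}\\
\text{(b)}&A_{2n-1}\otimes A_{n-1}&n&B_n&2-\frac3n\\
\text{(c)}&A_{n-1}\otimes D_{n+1},\ n\text{ odd}&n&A_n&2-\frac3n\\
\text{(d)}&A_{2n-3}\otimes D_n&n-1&B_n&2-\frac2{n-1}
\end{array}
\]
In each case start with the sequences $[S_j\otimes S'_0]=[S_1\otimes S'_{1-j}]$ for $1\le j\le q-1$, in this order. In cases (b) and (d), add $[M\otimes S'_0]$ at the end. In cases (c) and (d), add $[S_1\otimes I]$ at the beginning.

Apply \eqref{Kun} in either factor. It shows that we get a configuration of the indicated type, except that it does not give $E^1\perp E^n$ in case (d). For this, note that $\Hom^*(S_1,\sS^aM)\ne0$ only for $a\equiv2\pmod q$, while $\Hom^*(I,S'_a)\ne0$ only for $a\equiv1\pmod q$. In all cases $k=q$. So (a) and (b) satisfy (S), while (c) and (d) satisfy (O).

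Consider cases (a) and (b). The cones of both morphisms
$$S_0\otimes S'_0\xrightarrow{f_0\otimes1}S_1\otimes S'_0\xrightarrow{1\otimes f_0}S_1\otimes S'_1$$
lie in $\sP$. So $f_0\otimes f_0$ is invertible in $\sT/\sP$. Applying $\sS$, we see that $f_1\otimes f_1$ is invertible there too. The composition of these two morphisms is zero. Hence $S_0\otimes S'_0$ is zero in the quotient, and so is $S_1\otimes S'_0$. Thus $E^1\in\sP$.

In cases (c) and (d), the category $\sP$ contains $U\otimes S'_0$ for all objects $U$ of the first factor. It is stable under $\sS$, so it contains all $U\otimes S'_i$. Since $S'$ generates the second factor, $\sP=\sT$. This completes the proof of item \eqref{m4}.

\section{Skew polynomial algebras and central kernels}

It remains to prove the existence assertion in item \eqref{m2} of Theorem \ref{main}. Fix a type and lengths compatible with (C). They determine the graph $Q$, its bipartite orientation and the automorphisms $\phi$ and $\iota$ of Section 4. Note that $k\ge2$, because $h\mid2k$.

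Let $\vartheta$ be an automorphism of the quiver $Q$ that permutes the $k$ components cyclically and satisfies $\vartheta^k=\phi\iota^{2k/h}$. The right-hand side preserves the orientation, since $2k/h$ is even when $h$ is odd. By the definition of $t_0$, the order of $\vartheta$ is $et_0$. Fix $t\ge0$ and put $N=tet_0$. We will construct a configuration for which $\Phi$ has order $N$, where order $0$ means infinite order. Its kernel is central by the part of the theorem already proved, and so it is generated by $\Delta^{tt_0}$.

Let $H=\kk Q$, and let $\Lambda=H[x;\vartheta]$ be the skew polynomial algebra with $xa=\vartheta(a)x$. Put $L=\Lambda/(x^N-1)$ if $N>0$, and $L=\Lambda[x^{-1}]$ if $N=0$. Define
$$
\Omega=\begin{pmatrix}\Lambda&L\\0&\kk\end{pmatrix},\qquad y=\begin{pmatrix}x&0\\0&1\end{pmatrix},\qquad\tilde\vartheta\begin{pmatrix}a&w\\0&c\end{pmatrix}=\begin{pmatrix}\vartheta(a)&xw\\0&c\end{pmatrix},
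$$
where $\vartheta(x)=x$. Since $x$ acts invertibly on $L$, the map $\tilde\vartheta$ is an automorphism of $\Omega$. The element $y$ is not a zero divisor, $yb=\tilde\vartheta(b)y$ for all $b\in\Omega$, and $\Omega/y\Omega=H$.

Let $\sT$ be the category of perfect complexes of right $\Omega$-modules. Restriction of scalars gives a functor $j_*:\Db(H)\to\sT$. Its left adjoint is $j^*=-\otimes^{\bf L}_\Omega H$, and its right adjoint is $j^!=\RHom_\Omega(H,-)$. Let $\omega=-\otimes_Hy\Omega/y^2\Omega$. This is the autoequivalence of $\Db(H)$ induced by $\vartheta^{\pm1}$; the sign plays no role below. The resolution $y\Omega\to\Omega$ of $H$ gives $j^!\cong\omega^{-1}j^*[-1]$ and triangles $\omega U[1]\to j^*j_*U\to U$.

Put $\Sigma=\omega\tau[2]$. By the adjunctions and Serre duality in $\Db(H)$, each object $j_*U$ is twisting and $\sS j_*U\cong j_*\Sigma U$. There is also a long exact sequence
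\begin{equation}\label{les}
\cdots\to\Hom^*(U,V)\to\Hom^*(j_*U,j_*V)\to D\Hom^*(V,\Sigma U)\to\cdots.
\end{equation}

Let $P_u$ run over the indecomposable projectives of one component of $Q$. The choice of $\vartheta$ gives
$$\Sigma^kP_u\cong P_{\phi^{\pm1}(u)}[2k-2k/h].$$
For $0\le l<k$ the objects $\Sigma^lP_u$ with different $l$ belong to different blocks of $\Db(H)$. Since $k\ge2$, for two such objects at most one of the outer terms of \eqref{les} is nonzero. It follows that the objects $j_*\Sigma^lP_u$ are the terms of a configuration with the required type, lengths and sphericities. Let $\sL_0$ and $\sL_1$ now denote the sets of those $\Sigma^lP_u$ that correspond to sequences with odd and even index. Then $\sL_0$ followed by $\sL_1$ is a full exceptional collection in $\Db(H)$, and $j_*$ is bijective on $\Hom^*(\sL_0,\sL_1)$.

\begin{lemma}
The functor $\Phi$ is induced by $\tilde\vartheta^{\pm1}$ and has order $N$.
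\end{lemma}

\begin{proof}
The cone of the counit $j_*j^!\to\Id$ is $\RHom_\Omega(y\Omega,-)$, which is induced by $\tilde\vartheta^{\pm1}$. We identify this cone with $\Phi$ by the factorization argument of Halpern-Leistner and Shipman \cite{HS}. For $Z\in\sT$, let $Z'$ be the cone of
$$\bigoplus_{V\in\sL_1}\RHom(V,j^!Z)\otimes V\to j^!Z.$$
Then $Z'\in\langle\sL_0\rangle$, so $Z'\cong\bigoplus_{U\in\sL_0}\RHom(U,Z')\otimes U$. The cone of the counit at $Z$ is the cone of the induced morphism $j_*Z'\to R_1Z$. Since $j_*$ is bijective on $\Hom^*(\sL_0,\sL_1)$, the five lemma gives $\RHom(U,Z')\cong\RHom(j_*U,R_1Z)$ for $U\in\sL_0$. So this cone is $R_0R_1Z$. All these constructions are functorial in the enhancement.

The order of $\Phi$ is therefore the order of $\tilde\vartheta$ modulo inner automorphisms. Clearly $\tilde\vartheta^N=1$. Suppose that $\tilde\vartheta^s$ is inner for some $s>0$. Then $\vartheta^s$ is inner on $H$, so $\vartheta^s=1$. Hence $\tilde\vartheta^s$ is the conjugation by a diagonal matrix whose entries are a central unit $a\in\Lambda$ and a scalar $c$. This means that $x^s$ acts on $L$ as $ac^{-1}$.

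Let $\varepsilon$ be the idempotent of a vertex. No arrow joins two vertices of one $\vartheta$-orbit, so $\varepsilon\Lambda\varepsilon$ is a polynomial algebra in one variable. Its unit $a\varepsilon$ therefore lies in $\kk\varepsilon$. So $x^s\varepsilon\in\kk\varepsilon$ in $L$, which is possible only if $N>0$ and $N\mid s$.
\end{proof}

This completes the proof of Theorem \ref{main}. The categories just constructed have infinite dimensional $\Hom$-spaces, as the setting of \cite{Vo} allows. When all $\Hom$-spaces are finite dimensional, a central kernel forces the category to split.

\begin{proposition}
Suppose that $\sT$ is idempotent complete and has finite dimensional $\Hom$-spaces. If $\Delta^s\in\Ker\gamma$ for some $s>0$, then $\sT=\sC\oplus\sC^\perp$, where $\sC=\langle E^1,\dots,E^n\rangle$.
\end{proposition}

\begin{proof}
Composing the morphisms $\rho$ from \eqref{twist}, we get an endomorphism $z:U\to\Delta^sU\cong U$ of each object $U$. It is a ghost with respect to $E^1,\dots,E^n$, and its cone lies in $\sC$. Let $U$ be indecomposable. Then $z$ is nilpotent or invertible. In the first case $U$ is a summand of the cone of a power of $z$, so $U\in\sC$. In the second case $\Hom^*(E^j,U)=0$ for all $j$, and hence also $\Hom^*(U,E^j)=0$ by Serre duality.
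\end{proof}

\end{document}
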